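\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\sphere}{\overline{\mathbb{C}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{harm}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\If}{\mathbf{I}_f}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Capa}{Cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The jump problem and the dimension of quasicircles]{Existence, uniqueness and well-posedness for a Riemann-Hilbert problem in conformally invariant Besov spaces}
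\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schippers and Staubach showed that on a quasicircle the Plemelj-Sokhotski decomposition is an isomorphism for data of finite Dirichlet energy. We consider the conformally invariant $p$-energy, $1<p<\infty$, on an arbitrary Jordan curve. We show that the decomposition is an isomorphism if and only if the curve is a quasicircle of Assouad dimension less than $\min\{p,p/(p-1)\}$. The same condition characterizes the invertibility of the Faber operator.

For every quasicircle and every $p$ we then give separate necessary and sufficient conditions for existence and for uniqueness in the jump problem. On a $d$-regular quasicircle with $d>1$, the problem is solvable for all data exactly when $p>d$ and $p\neq d/(d-1)$, and solutions are unique exactly when $p\le d/(d-1)$.
\end{abstract}
\maketitle

\section{Introduction}

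This paper is concerned with the following jump problem.

\begin{Problem}\label{pr:jump}
Let $h$ be a function on a Jordan curve $\Gamma\subset\C$ with interior $\Omega^+$ and exterior $\Omega^-$. Find holomorphic functions $u_\pm$ on $\Omega^\pm$, as regular as $h$ is, such that $u_-(\infty)=0$ and $u_++u_-=h$ on $\Gamma$.
\end{Problem}

We measure regularity by the conformally invariant energy $\iint|\nabla u|^p\lambda^{2-p}\,dA$, where $\lambda$ is the hyperbolic density and $1<p<\infty$. The data are the boundary values of harmonic functions of finite energy, and $u_\pm$ must have finite energy as well. Throughout, $q=p/(p-1)$.

For $p=2$, E. Schippers and W. Staubach \cite{SS} proved that Problem \ref{pr:jump} is well-posed on every quasicircle: a limiting Cauchy integral gives an isomorphism $K:h\mapsto(u_+,u_-)$. Conversely, for $p=2$ the isomorphism property characterizes quasicircles. In terms of the Schiffer and Faber operators this is due to V. Napalkov and R. Yulmukhametov \cite{NY} and to Y. Shen \cite{Shen}; see the survey \cite{SSsurvey}.

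In other function spaces the size of the curve matters. For H\"older classes this was found by B. Kats \cite{Kats} and by K. Astala \cite{Astala}, who tied the problem to the Muckenhoupt condition for powers of the distance to the curve, and thereby to a uniform Minkowski dimension (the Assouad dimension $\dim_A\Gamma$). T. Liu and Y. Shen \cite{LS} treated the scale considered here under regularity assumptions on the quasicircle. H. Wei and M. Zinsmeister \cite{WZ1} combined Astala's results with weighted bounds for the Beurling transform to obtain a sufficient condition, in terms of this dimension, for solvability in fractional Sobolev spaces; see also their work \cite{WZ2} on Besov spaces. In a related direction, J. M. Anderson \cite{Anderson} raised the question of the invertibility of the Faber operator on Besov spaces. Liu \cite{Liu} recently showed that, for a rectifiable quasicircle, invertibility on BMOA is equivalent to the chord-arc condition.\\

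Here we obtain conditions which are both necessary and sufficient. The main result, Theorem \ref{th:main}, says that for an arbitrary Jordan curve and any $1<p<\infty$, the map $K$ is an isomorphism if and only if the Faber operator is, and that this happens if and only if
\begin{equation}\label{eq:condition}
 \Gamma\ \text{is a quasicircle and}\ \dim_A\Gamma<\min\{p,q\}.
\end{equation}
Every quasicircle has $\dim_A\Gamma<2$, so the case $p=2$ consists of the theorem of \cite{SS} and its converse. That \eqref{eq:condition} suffices for solvability can also be derived by the weighted method of \cite{Astala,WZ1}, and we do not claim that implication as new. The new points are the necessity for all $p\ne2$, including the endpoints and with no a priori assumption on the curve, and the description of what happens when \eqref{eq:condition} fails.

That description is Theorem \ref{th:RH}. On a quasicircle and for $p\le2$, uniqueness always holds, and existence is equivalent to $\dim_A\Gamma<p$. For $p>2$, uniqueness is equivalent to the vanishing of a capacity, and existence is equivalent to an isoperimetric inequality for the dyadic squares near $\Gamma$. In particular, existence may be lost at one exponent and regained beyond it, in a range where the Muckenhoupt condition is false. On the von Koch snowflake, Problem \ref{pr:jump} is solvable for all data precisely when $p>\log4/\log3$ and $p\ne\log4/\log(4/3)$.\\

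The proofs run as follows. A duality exchanges well-posedness for $p$ and for $q$. For $p>2$, the quasiconformal invariance of the fractional Sobolev space $W^{2/p,p}$ turns Problem \ref{pr:jump} into a $\dbar$-problem in the plane. We analyze this problem in all the spaces $W^{\sigma,p}$ with $1/p<\sigma<1$ (Theorem \ref{th:sobolev}), by showing that its solvability is equivalent to a Hardy inequality. Finally, Hankel operators with unimodular symbols are used to show that an invertible Faber operator forces the curve to be a quasicircle.

\section{Boundary values, reflection and duality}

\subsection{Notation and classical facts}

We write $\disk^+$ for the unit disk, $\disk^-$ for its exterior in the sphere $\sphere$, and $\Sone$ for the unit circle. The curve $\Gamma$ is always a Jordan curve in $\C$, and $\Omega^-$ contains $\infty$. We fix conformal maps $f:\disk^+\to\Omega^+$ and $g:\disk^-\to\Omega^-$, extended to the closures, with $g(\infty)=\infty$ and $g'(\infty)>0$. We set $z_0=f(0)$ and $\delta(z)=\operatorname{dist}(z,\Gamma)$, and $\chi$ is the characteristic function of $\Omega^+$. The Cauchy transform of a compactly supported distribution is $\mathcal C\mu=\mu*(\pi z)^{-1}$, so that $\dbar\mathcal C\mu=\mu$. The letters $c,C$ denote positive constants which may depend on $\Gamma$ and on the exponents, and $\asymp$ denotes comparability.

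Let $\Omega$ be a Jordan domain with hyperbolic density $\lambda$. The space $\Dh^p(\Omega)$ consists of the complex harmonic functions with
\[
 \|H\|_{p,\Omega}^p=\iint_\Omega\big(|\partial H|^p+|\dbar H|^p\big)\lambda^{2-p}\,dA<\infty .
\]
This semi-norm is conformally invariant, and we obtain a Banach space norm by adding the modulus of $H$ at a fixed point. The holomorphic elements form $\D^p(\Omega)$, and $\D^p_*(\Omega^-)$ consists of those vanishing at $\infty$.

The Besov space $B_p$ consists of the $b\in L^p(\Sone)$ for which the M\"obius invariant semi-norm
\[
 [b]_p=\Big(\int_{\Sone}\int_{\Sone}\frac{|b(x)-b(y)|^p}{|x-y|^2}\,|dx|\,|dy|\Big)^{1/p}
\]
is finite. Its norm is $\|b\|_{L^p}+[b]_p$. We denote by $P_-$ the projection onto the negative Fourier modes, and by $P[b]$ the Poisson extension of $b$ to either disk. The following facts can be found in \cite{Peller,Zhu}.

\begin{itemize}
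\item[(B1)] Poisson extension is an isomorphism of $B_p$ onto $\Dh^p(\disk^\pm)$, and the semi-norms are comparable. Trigonometric polynomials are dense in $B_p$, the projection $P_-$ is bounded, and $B_p\subset B_r$ continuously if $p\le r$.
\item[(B2)] The form $\int_{\Sone}b_1\,db_2$ extends from trigonometric polynomials to a pairing which identifies $B_q/\C$ with the dual of $B_p/\C$.
\item[(B3)] (Peller's theorem.) For bounded $b$, the Hankel operator $\mathsf H_bu=P_-(bu)$ on the Hardy space $H^2$ has Schatten norm $\|\mathsf H_b\|_{S_p}\asymp[P_-b]_p$.
\end{itemize}

If $\Gamma$ is a quasicircle, then $f$ and $g$ extend to quasiconformal maps of $\sphere$, and each disk $B(x,r)$ with $x\in\Gamma$, $r\le1$, contains disks of radius $cr$ in both $\Omega^+$ and $\Omega^-$. In particular $\Gamma$ has zero area. A Jordan curve is a quasicircle if and only if $g^{-1}\circ f$ is a quasisymmetry of $\Sone$. For these facts see \cite{GH,Pommerenke}.

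\subsection{Reflection of harmonic functions}

As in \cite{SS}, boundary values are taken in the sense of Osborn, that is, as limits along the images of radii under $f$ or $g$. We call a subset of $\Gamma$ \emph{null} if it has harmonic measure zero with respect to both $\Omega^+$ and $\Omega^-$.

The invariance of $B_p$ under quasisymmetries is known; see \cite{BP}. Since the two harmonic measures may be mutually singular, we need a version which keeps track of exceptional sets. For $p=2$ it is proved in \cite{SS}.

\begin{theorem}\label{th:reflection}
Let $\Gamma$ be a quasicircle and $1<p<\infty$. For each $H_+\in\Dh^p(\Omega^+)$ there is exactly one $H_-\in\Dh^p(\Omega^-)$ such that the boundary values of $H_+$ and $H_-$ exist and agree outside a null set. The map $H_+\mapsto H_-$ is a bounded isomorphism.
\end{theorem}

\begin{proof}
Let $\psi$ be a quasisymmetry of $\Sone$ and let $b\in B_p$ be continuous. The Douady-Earle extension $E$ of $\psi$ is a diffeomorphism of $\disk^+$ which is bi-Lipschitz for the hyperbolic metric \cite{DE}. Thus $U=P[b]\circ E$ satisfies $\|U\|_{p,\disk^+}\le C[b]_p$. Uspenskii's trace inequality (see \cite{MR}) states that
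\[
 \|U|_{\Sone}\|_{B_p}\le C\Big(\|U\|_{p,\disk^+}+\sup_{|z|\le1/2}|U(z)|\Big)
\]
for $U$ smooth in the disk and continuous on its closure. Hence
\begin{equation}\label{eq:composition}
 \|b\circ\psi\|_{B_p}\le C\|b\|_{B_p}.
\end{equation}
The radial maximal function $b^*(x)=\sup_{0\le r<1}|P[b](rx)|$ is continuous. The operation $b\mapsto b^*$ is sublinear, commutes with rotations and is bounded on $L^p$. Therefore $\|b^*(e^{i\theta}\cdot)-b^*\|_{L^p}\le C\|b(e^{i\theta}\cdot)-b\|_{L^p}$, and so
\begin{equation}\label{eq:maximal}
 \|b^*\|_{B_p}\le C\|b\|_{B_p}.
\end{equation}

Now take $\psi=f^{-1}\circ g$. Write $H_+\circ f=\sum P[b_n]$, where the $b_n$ are trigonometric polynomials and $\sum\|b_n\|_{B_p}$ is at most a constant times the norm of $H_+$. Define $H_-$ by $H_-\circ g=\sum P[b_n\circ\psi]$. By \eqref{eq:composition}, its norm is controlled by that of $H_+$. Let
\[
 \kappa=\sum_n\big(b_n^*+(b_n\circ\psi)^*\circ\psi^{-1}\big).
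\]
By \eqref{eq:composition} and \eqref{eq:maximal}, both $\kappa$ and $\kappa\circ\psi$ belong to $L^p$. Hence $f(\{\kappa=\infty\})$ is null. If $\kappa(x)<\infty$, the two series converge uniformly on the radii ending at $x$ and $\psi^{-1}(x)$ respectively. So $H_+$ and $H_-$ both have the boundary value $\sum b_n(x)$ at $f(x)$.

A Poisson integral is determined by its radial limits almost everywhere. This gives uniqueness, and hence linearity. Exchanging the two sides gives the inverse.
\end{proof}

\begin{definition}
For a quasicircle $\Gamma$, let $\HH^p(\Gamma)$ be the space of these common boundary values, modulo null sets, with the norm of $H_+$. Let
\[
 \Sigma_p:\D^p(\Omega^+)\oplus\D^p_*(\Omega^-)\to\HH^p(\Gamma)
\]
be the bounded operator which takes $(u_+,u_-)$ to the sum of their boundary values.
\end{definition}

The precise form of Problem \ref{pr:jump} is the equation $\Sigma_p(u_+,u_-)=h$. The space $\HH^2(\Gamma)$ is the Douglas-Osborn space of \cite{SS}. Both $h\mapsto h\circ f$ and $h\mapsto h\circ g$ are isomorphisms of $\HH^p(\Gamma)$ onto $B_p$. If $p\le r$, then $\HH^p(\Gamma)$ is dense in $\HH^r(\Gamma)$ and $\Sigma_r$ extends $\Sigma_p$.

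\subsection{The Cauchy integral and duality}

For any Jordan curve and any $H$ harmonic on $\Omega^+$, set, following \cite{SS},
\[
 JH(z)=\lim_{r\nearrow1}\frac1{2\pi i}\int_{f(r\Sone)}\frac{H(\zeta)}{\zeta-z}\,d\zeta,\qquad
 KH=\big(JH|_{\Omega^+},-JH|_{\Omega^-}\big),
\]
provided that the limit exists for all $z\notin\Gamma$. By the Cauchy-Pompeiu formula it does exist if $\dbar H\in L^1(\Omega^+)$, and then
\begin{equation}\label{eq:pompeiu}
 JH=\chi H-\mathcal C(\chi\dbar H).
\end{equation}
The next lemma requires no regularity of the curve.

\begin{lemma}\label{le:jump}
Let $\Gamma$ be a Jordan curve and $H\in\Dh^2(\Omega^+)$. Then $KH=(u_+,u_-)$ belongs to $\D^2(\Omega^+)\oplus\D^2_*(\Omega^-)$, and $H=u_++u_-$ at every point of $\Gamma$ at which the three boundary values exist.
\end{lemma}

\begin{proof}
Let $F=\mathcal C(\chi\dbar H)$. The Beurling transform is bounded on $L^2$, so $\nabla F\in L^2(\C)$. By \eqref{eq:pompeiu}, $F=H-u_+$ on $\Omega^+$ and $F=u_-$ on $\Omega^-$. The first claim follows.

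Fix $x\in\Gamma$ and let $L(\rho)=\int_{|z-x|=\rho}|\nabla F|\,|dz|$. For almost every $\rho$, the oscillation of $F$ on $\{|z-x|=\rho\}\setminus\Gamma$ is at most $L(\rho)$. Indeed, this holds for the mollifications of $F$, which converge pointwise off $\Gamma$, and along a subsequence their gradients converge in $L^1$ on almost every such circle. Since $\int_0^1L(\rho)^2\,d\rho/\rho\le2\pi\|\nabla F\|_{L^2}^2$, the oscillation tends to zero along some sequence $\rho_n\to0$. The two curves along which the boundary values at $x$ are taken cross these circles for large $n$. So the limits of $F$ along them agree whenever both exist.
\end{proof}

\begin{theorem}\label{th:duality}
Let $\Gamma$ be a quasicircle. Then $\Sigma_p$ is bijective if and only if $\Sigma_q$ is. Moreover $\Sigma_2$ is bijective, with inverse $K$.
\end{theorem}

The second statement is the theorem of \cite{SS}; it comes out of the argument at no extra cost.

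\begin{proof}
Let $X_p=\HH^p(\Gamma)/\C$, and let $X_p^\pm$ be the closed subspaces given by $\D^p(\Omega^\pm)$. Then $\Sigma_p$ is bijective if and only if $X_p=X_p^+\oplus X_p^-$. By (B2), each of the pairings
\[
 \omega_+(h,k)=\int_{\Sone}(h\circ f)\,d(k\circ f),\qquad \omega_-(h,k)=\int_{\Sone}(h\circ g)\,d(k\circ g)
\]
identifies $X_q$ with the dual of $X_p$. Testing with monomials shows that the annihilator of $X_p^\pm$ for $\omega_\pm$ is $X_q^\pm$.

Quasisymmetries preserve the form in (B2) when $p=2$, by a theorem of S. Nag and D. Sullivan \cite{NS}. Thus $\omega_+=\omega_-$ on $X_2\times X_2$. One of $X_p$, $X_q$ is contained in $X_2$, and $X_2$ is dense in the other, so $\omega_+=\omega_-$ on $X_p\times X_q$. If a Banach space is the direct sum of two closed subspaces, its dual is the direct sum of their annihilators. This proves the first statement.

Lemma \ref{le:jump} shows that $\Sigma_2K$ is the identity. Hence $X_2^+\cap X_2^-$ annihilates $X_2^++X_2^-=X_2$, and $\Sigma_2$ is injective.
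\end{proof}

\section{A jump problem in fractional Sobolev spaces}

In this section $\Gamma$ is a quasicircle, $1<p<\infty$, and
\[
 1/p<\sigma<1,\qquad s=1-\sigma,\qquad t=2-sq .
\]
Thus $0<s<1/q$ and $1<t<2$. The space $W^{s,q}=W^{s,q}(\C)$ has the norm given by
\[
 \|\varphi\|_{s,q}^q=\|\varphi\|_{L^q}^q+[\varphi]_{s,q}^q,\qquad
 [\varphi]_{s,q}^q=\iint_\C\iint_\C\frac{|\varphi(z)-\varphi(w)|^q}{|z-w|^{2+sq}}\,dA(z)\,dA(w),
\]
and $W^{\sigma,p}$ is defined in the same way. Note that $2+sq=4-t$. The dual of $W^{s,q}$ is denoted by $W^{-s,p}$; it is the Besov space $B^{\sigma-1}_{p,p}(\C)$. We use two standard facts \cite{Triebel}: $\dbar$ maps $W^{\sigma,p}$ into $W^{-s,p}$, and, by elliptic regularity, $\mathcal C\mu\in W^{\sigma,p}_{\mathrm{loc}}$ for every compactly supported $\mu\in W^{-s,p}$.

\subsection{Dimension and capacity}

For $x\in\Gamma$ and $0<r<R\le1$, let $N(x,R,r)$ be the least number of disks of radius $r$ which cover $\Gamma\cap B(x,R)$. The \emph{Assouad dimension} $\dim_A\Gamma$ is the infimum of the $\tau$ for which $N(x,R,r)\le C(R/r)^\tau$ uniformly. The \emph{lower dimension} $\dim_L\Gamma$ is the supremum of the $\tau$ for which $N(x,R,r)\ge c(R/r)^\tau$ uniformly. The Hausdorff dimension is at most $\dim_A\Gamma$, and $\dim_A\Gamma<2$ for quasicircles \cite{Astala}.

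We also use the capacity
\[
 \Capa_{s,q}(\Gamma)=\inf\{\|\varphi\|_{s,q}^q:\ \varphi\in C_c^\infty(\C),\ \varphi=1\ \text{near }\Gamma\}.
\]
It is comparable to the Bessel capacity with the same indices. It vanishes if $\Gamma$ has finite $t$-dimensional Hausdorff measure, and it is positive if the Hausdorff dimension exceeds $t$ \cite[Sections 4.4 and 5.1]{AH}.

For a half-open dyadic square $Q$, let $\ell(Q)$ be its side length, $\hat Q$ its parent, and $kQ$ the closed concentric square of side $k\ell(Q)$. Let
\[
 \mathcal T=\{Q:\ \ell(Q)\le1,\ 3Q\cap\Gamma\ne\emptyset\}.
\]
If $Q\in\mathcal T$ and $\ell(Q)<1$, then $\hat Q\in\mathcal T$. Let $\mathcal W$ be the set of dyadic squares $R\notin\mathcal T$ with $\hat R\in\mathcal T$. These squares are disjoint, they cover $\{0<\delta<1\}$, and $\delta\asymp\ell(R)$ on $R$. For a family $\mathcal S$ of squares put $m_t(\mathcal S)=\sum_{Q\in\mathcal S}\ell(Q)^t$.

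\begin{definition}\label{de:iso}
For $\mathcal S\subset\mathcal T$, let $\partial\mathcal S$ be the set of $Q\in\mathcal T$ such that exactly one of $Q$ and $\hat Q$ belongs to $\mathcal S$. We call $\Gamma$ \emph{$t$-isoperimetric} if there is a $C$ such that
\[
 m_t(\mathcal S)\le C\,m_t(\partial\mathcal S)\qquad\text{for every finite }\mathcal S\subset\mathcal T.
\]
\end{definition}

The following lemma is a form of the known relation between the dimensions of Assouad and Aikawa \cite{LT}. We include the short proof.

\begin{lemma}\label{le:aikawa}
The following are equivalent:
\begin{enumerate}
\item $\dim_A\Gamma<t$;
\item $m_t(\{Q'\in\mathcal T:Q'\subset Q\})\le C\ell(Q)^t$ for all $Q\in\mathcal T$;
\item $\iint_{B(x,r)}\delta^{t-2}\,dA\le Cr^t$ for all $x\in\Gamma$ and $r\le1$.
\end{enumerate}
They imply that $\Gamma$ is $t$-isoperimetric.
\end{lemma}

\begin{proof}
Summing a geometric series shows that (1) implies (2). Assume (2), fix $Q$, and let $e_k$ be the sum of $\ell(Q')^t$ over the $Q'\in\mathcal T$ with $Q'\subset Q$ and $\ell(Q')\le2^{-k}\ell(Q)$. Applying (2) to those of side exactly $2^{-k}\ell(Q)$ gives $e_k\le C(e_k-e_{k+1})$. So $e_k\le C\theta^k\ell(Q)^t$ with $\theta<1$ independent of $Q$. There are therefore at most $C(2^t\theta)^k$ such squares of side $2^{-k}\ell(Q)$, which gives (1).

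Summing over the squares of $\mathcal W$ which meet $B(x,r)$ shows that (2) implies (3). Conversely, $z\in Q'\in\mathcal T$ implies $\ell(Q')\ge\delta(z)/3$. The sum in (2) is thus
\[
 \iint_Q\sum_{Q'\in\mathcal T,\ z\in Q'\subset Q}\ell(Q')^{t-2}\,dA(z)\le C\iint_Q\delta^{t-2}\,dA ,
\]
and so (3) implies (2).

Finally, every square of $\mathcal S$ lies in a maximal one, and the maximal ones belong to $\partial\mathcal S$. Hence (2) implies the last claim.
\end{proof}

\subsection{A Hardy inequality}

The link between fractional Hardy inequalities, multiplication by characteristic functions, and dimension is well known; see M. Frazier and B. Jawerth \cite{FJ}, and B. Dyda and A. V\"ah\"akangas \cite{DV}. We need the following exact form of it. The use of level sets in the proof is the classical device of Maz'ya and Cheeger.

\begin{theorem}\label{th:hardy}
The following are equivalent:
\begin{enumerate}
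\item $\|\chi\varphi\|_{s,q}\le C\|\varphi\|_{s,q}$ for all $\varphi\in C_c^\infty(\C\setminus\Gamma)$;
\item $\iint_\C|\varphi|^q\delta^{t-2}\,dA\le C\|\varphi\|_{s,q}^q$ for all $\varphi\in C_c^\infty(\C\setminus\Gamma)$;
\item $\Gamma$ is $t$-isoperimetric.
\end{enumerate}
They hold if $t<\dim_L\Gamma$.
\end{theorem}

\begin{proof}
The integral of $|z-w|^{t-4}$ over $|w-z|\ge\delta(z)$ is $C\delta(z)^{t-2}$. Therefore
\[
 [\chi\varphi]_{s,q}^q\le[\varphi]_{s,q}^q+C\iint_{\Omega^+}|\varphi|^q\delta^{t-2}\,dA,
\]
and (2) implies (1). If $z\in\Omega^\pm$ and $\delta(z)\le1$, then $B(z,2\delta(z))\cap\Omega^\mp$ has area at least $c\delta(z)^2$. The integral in (2) is thus at most $C[\chi\varphi]_{s,q}^q+C[\varphi-\chi\varphi]_{s,q}^q+\|\varphi\|_{L^q}^q$. So (1) implies (2).

Next we show that (3) implies (2). For $Q\in\mathcal T$ let $a_Q$ be the modulus of the mean of $\varphi$ over $Q$. Put $a_Q=0$ if $\ell(Q)=2$. Only finitely many $a_Q$ are non-zero, since $\varphi$ vanishes near $\Gamma$. Let
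\[
 \Lambda=\sum_{Q\in\mathcal T}a_Q^q\ell(Q)^t,\qquad
 o_Q^q=\ell(Q)^{-4}\iint_{5Q}\iint_{5Q}|\varphi(z)-\varphi(w)|^q\,dA\,dA .
\]
The sum of $\ell(Q)^{t-4}$ over the squares with $z,w\in5Q$ is at most $C|z-w|^{t-4}$. Hence
\begin{equation}\label{eq:osc}
 \sum_{Q\in\mathcal T}o_Q^q\ell(Q)^t\le C[\varphi]_{s,q}^q .
\end{equation}
If $R\in\mathcal W$ and $Q=\hat R$, then $\iint_R|\varphi|^q\delta^{t-2}\,dA\le C(a_Q^q+o_Q^q)\ell(Q)^t$. So (2) will follow from
\begin{equation}\label{eq:goal}
 \Lambda\le C\|\varphi\|_{s,q}^q .
\end{equation}
Apply (3) to the sets $\{Q\in\mathcal T:a_Q^q>y\}$, integrate over $y>0$, and use H\"older's inequality. This gives
\[
 \Lambda\le C\sum_{Q\in\mathcal T}|a_Q^q-a_{\hat Q}^q|\,\ell(Q)^t
 \le C\Lambda^{1/p}\Big(\sum_{Q\in\mathcal T}|a_Q-a_{\hat Q}|^q\ell(Q)^t\Big)^{1/q}.
\]
The unit squares contribute at most $\|\varphi\|_{L^q}^q$ to the last sum. For the others, $|a_Q-a_{\hat Q}|\le Co_Q$. Thus \eqref{eq:goal} follows from \eqref{eq:osc}.

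Suppose instead that $t<\tau<\dim_L\Gamma$, and let $n\ge1$. For each $Q\in\mathcal T$, the square $5Q$ contains a disk of radius $\ell(Q)$ centred on $\Gamma$. So it contains at least $c2^{n\tau}$ squares $Q'\in\mathcal T$ of side $2^{-n}\ell(Q)$. For each of them $a_Q^q\le2^qa_{Q'}^q+C_no_Q^q$. Average over $Q'$, multiply by $\ell(Q)^t$, and sum over $Q$. Each $Q'$ occurs for at most $25$ squares $Q$, so
\[
 \Lambda\le C2^{n(t-\tau)}\Lambda+C_n[\varphi]_{s,q}^q
\]
with $C$ independent of $n$. Taking $n$ large gives \eqref{eq:goal}, and hence (2).

It remains to show that (2) implies (3). Given a finite $\mathcal S\subset\mathcal T$, let
\[
 \varphi=\sum_{Q\in\mathcal T}\big(\mathbf 1_{\mathcal S}(Q)-\mathbf 1_{\mathcal S}(\hat Q)\big)\mathbf 1_Q .
\]
The coefficients are $\pm1$ on $\partial\mathcal S$ and zero elsewhere. The sum telescopes, so $\varphi$ is the characteristic function of the union of the finite family $\mathcal W_{\mathcal S}=\{R\in\mathcal W:\hat R\in\mathcal S\}$.

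Let $\varphi_k$ be the part of the sum with $\ell(Q)=2^{-k}$, and let $\beta_k=2^{ks}\|\varphi_k\|_{L^q}$. Then $\sum_{k\ge0}\beta_k^q=m_t(\partial\mathcal S)$. Since $\varphi_k$ is constant on the squares of a grid of mesh $2^{-k}$,
\[
 \|\varphi_k(\cdot+y)-\varphi_k\|_{L^q}\le C\min\{1,(2^k|y|)^{1/q}\}\|\varphi_k\|_{L^q}.
\]
Hence, for $j\in\mathbb Z$ and $2^{-j-1}<|y|\le2^{-j}$,
\[
 2^{js}\|\varphi(\cdot+y)-\varphi\|_{L^q}\le C\sum_k\min\{2^{(j-k)s},2^{(k-j)(1/q-s)}\}\beta_k .
\]
The right side is the convolution of $(\beta_k)$ with a summable sequence, because $0<s<1/q$. Young's inequality, together with $\|\varphi\|_{L^q}\le\sum2^{-ks}\beta_k$, gives $\|\varphi\|_{s,q}^q\le Cm_t(\partial\mathcal S)$. Applying (2) to mollifications of $\varphi$, we obtain $m_t(\mathcal W_{\mathcal S})\le Cm_t(\partial\mathcal S)$.

Every child of a square of $\mathcal S$ belongs to $\mathcal S$, $\partial\mathcal S$ or $\mathcal W_{\mathcal S}$. Therefore
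\[
 2^{2-t}m_t(\mathcal S)\le m_t(\mathcal S)+m_t(\partial\mathcal S)+m_t(\mathcal W_{\mathcal S}).
\]
Since $t<2$, this proves (3).
\end{proof}

\subsection{Existence and uniqueness}

The following version of Problem \ref{pr:jump} makes no reference to boundary values. The jump condition is expressed by asking two functions to fit together across $\Gamma$.

\begin{Problem}\label{pr:sobolev}
Given $F\in W^{\sigma,p}$, find holomorphic functions $u_\pm$ on $\Omega^\pm$, with $u_-(\infty)=0$, such that the function $G$ equal to $F-u_+$ on $\Omega^+$ and to $u_-$ on $\Omega^-$ belongs to $W^{\sigma,p}_{\mathrm{loc}}(\C)$.
\end{Problem}

\begin{theorem}\label{th:sobolev}
Let $\Gamma$ be a quasicircle, $1<p<\infty$, $1/p<\sigma<1$, $s=1-\sigma$ and $t=2-sq$.
\begin{enumerate}
\item Problem \ref{pr:sobolev} is solvable for every $F$ if and only if $\Gamma$ is $t$-isoperimetric.
\item Solutions are unique if and only if $\Capa_{s,q}(\Gamma)=0$. Otherwise the solutions for $F=0$ form an infinite-dimensional space.
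\item There is exactly one solution for every $F$ if and only if $\dim_A\Gamma<t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $\Gamma$ is $t$-isoperimetric. By Theorem \ref{th:hardy}, the functional $\varphi\mapsto\langle\dbar F,\chi\varphi\rangle$ on $C_c^\infty(\C\setminus\Gamma)$ is bounded for the norm of $W^{s,q}$. The Hahn-Banach theorem extends it to some $\mu\in W^{-s,p}$. This distribution equals $\dbar F$ on $\Omega^+$ and vanishes on $\Omega^-$. Let $G=\mathcal C\mu\in W^{\sigma,p}_{\mathrm{loc}}$. By Weyl's lemma, $u_+=(F-G)|_{\Omega^+}$ and $u_-=G|_{\Omega^-}$ are holomorphic, and they solve the problem.

Conversely, suppose that the problem is always solvable. Fix $\eta\in C_c^\infty(\C)$ equal to $1$ near the closure of $\Omega^+$. Given $\nu\in W^{-s,p}$, let $F=\eta\,\mathcal C(\eta\nu)$, and let $G$ correspond to a solution for this $F$. Then $\mu=\dbar G$ equals $\nu$ on $\Omega^+$, vanishes on $\Omega^-$, and belongs to $W^{-s,p}$. So $\langle\nu,\chi\varphi\rangle=\langle\mu,\varphi\rangle$ for all $\varphi\in C_c^\infty(\C\setminus\Gamma)$. The set of the $\chi\varphi$ with $\|\varphi\|_{s,q}\le1$ is thus weakly bounded in $W^{s,q}$, and hence bounded. Now apply Theorem \ref{th:hardy}.

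(2) Let $Z$ be the space of elements of $W^{-s,p}$ supported in $\Gamma$. Since $\Gamma$ has zero area, the maps $G\mapsto\dbar G$ and $\mu\mapsto\mathcal C\mu$ identify the solutions for $F=0$ with $Z$. The rest is the usual duality argument for removable sets \cite{AH}.

If $\mu\in Z$, $\psi,\varphi\in C_c^\infty(\C)$ and $\varphi=1$ near $\Gamma$, then
\[
 |\langle\mu,\psi\rangle|=|\langle\mu,\psi\varphi\rangle|\le C_{\mu,\psi}\|\varphi\|_{s,q}.
\]
So $Z=0$ if the capacity vanishes. If $Z=0$, then $C_c^\infty(\C\setminus\Gamma)$ is dense in $W^{s,q}$. Approximating $\eta$ by such functions $\psi_n$ and testing with $\eta-\psi_n$ shows that the capacity vanishes. Finite sets have capacity zero, so a non-zero $\mu\in Z$ has infinite support. Its products with test functions then span an infinite-dimensional subspace of $Z$.

(3) If $\dim_A\Gamma<t$, then $\Gamma$ is $t$-isoperimetric by Lemma \ref{le:aikawa}. Its $t$-dimensional Hausdorff measure is zero, so the capacity vanishes. Conversely, existence gives the inequality of Theorem \ref{th:hardy}(2), and uniqueness makes $C_c^\infty(\C\setminus\Gamma)$ dense in $W^{s,q}$. By Fatou's lemma, the inequality then holds on all of $W^{s,q}$. Take $\varphi(z)=\varphi_0((z-x)/r)$, where $\varphi_0$ is a test function equal to $1$ on $\disk^+$ and $r\le1$. Since $\|\varphi\|_{s,q}^q\le Cr^t$, we obtain condition (3) of Lemma \ref{le:aikawa}.
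\end{proof}

\section{The jump isomorphism and the Riemann-Hilbert problem}

\subsection{The conformally invariant case}

If $p>2$ and $\sigma=2/p$, then $s=1-2/p$ and $t=q$. In this case the two problems coincide.

\begin{lemma}\label{le:link}
Let $\Gamma$ be a quasicircle, $p>2$ and $\sigma=2/p$. There is a linear surjection $\Tr:W^{\sigma,p}\to\HH^p(\Gamma)$ such that the solutions of Problem \ref{pr:sobolev} with datum $F$ are exactly the solutions of $\Sigma_p(u_+,u_-)=\Tr F$.
\end{lemma}

\begin{proof}
Let $\mathcal B=W^{2/p,p}(\sphere)$. It consists of the functions for which $|F(z)-F(w)|^p$ is integrable against the M\"obius invariant measure $|z-w|^{-4}dA(z)dA(w)$. Thus $W^{\sigma,p}\subset\mathcal B\subset W^{\sigma,p}_{\mathrm{loc}}$, and an element of $W^{\sigma,p}_{\mathrm{loc}}$ which is holomorphic near $\infty$ lies in $\mathcal B$. Composition with a quasiconformal map of the sphere is bounded on $\mathcal B$ \cite{BP,KYZ}. (These references give the bound for the semi-norm; the bound for the norm then follows from the closed graph theorem.) We extend $f$ and $g$ quasiconformally to $\sphere$.

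We use the following classical facts about the circle, valid because $1/p<2/p<1$; see \cite{Triebel} and \cite[Theorem 4.1]{JK}. The trace $\tr$ is a bounded map of $W^{2/p,p}(\disk^\pm)$ onto $B_p$, and agrees with restriction for continuous functions. A function lies in $\mathcal B$ if and only if its restrictions lie in $W^{2/p,p}(\disk^\pm)$ and have the same trace. A harmonic function lies in $W^{2/p,p}(\disk^\pm)$ if and only if it lies in $\Dh^p(\disk^\pm)$, and its trace is then given by its radial limits. Here $\disk^-$ is regarded as a disk in the sphere.

For $F\in\mathcal B$ define $\Tr F\in\HH^p(\Gamma)$ by either of the formulas
\[
 (\Tr F)\circ f=\tr(F\circ f),\qquad(\Tr F)\circ g=\tr(F\circ g).
\]
Both define bounded operators, and both give $F|_\Gamma$ for smooth $F$. So they agree, by density. The operator $\Tr$ is onto, and multiplying by a cut-off function shows that its restriction to $W^{\sigma,p}$ is onto.

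Let $(u_+,u_-)$ solve Problem \ref{pr:sobolev}. Then $G\in\mathcal B$, and $u_+\circ f$ is the restriction of $(F-G)\circ f\in\mathcal B$. Hence $u_+\in\D^p(\Omega^+)$, with boundary values $\Tr(F-G)$. In the same way $u_-\in\D^p_*(\Omega^-)$, with boundary values $\Tr G$. So $\Sigma_p(u_+,u_-)=\Tr F$.

Conversely, assume this equation. Extending $u_+\circ f$ and $u_-\circ g$ by reflection in $\Sone$, we obtain $G_\pm\in\mathcal B$ equal to $u_\pm$ on $\Omega^\pm$. Then $\Tr(F-G_+)=\Tr G_-$. So $(F-G_+)\circ f$ on $\disk^+$ and $G_-\circ f$ on $\disk^-$ have the same trace, and together they form an element of $\mathcal B$. This element is $G\circ f$, and therefore $G\in\mathcal B$.
\end{proof}

\subsection{The Faber operator on a Jordan curve}

Now let $\Gamma$ be any Jordan curve. If $v$ is a polynomial in $1/w$ without constant term, let $\If v$ be the principal part of $v\circ f^{-1}$ at $z_0$. This is the Faber operator. It is a bijection onto the polynomials in $1/(z-z_0)$ without constant term. Since $v-(\If v)\circ f$ is holomorphic in $\disk^+$,
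\begin{equation}\label{eq:leftinverse}
 P_-\big((\If v)\circ f\big)=v\quad\text{on }\Sone .
\end{equation}
For $v\in\D^p_*(\disk^-)$ define $H_v\in\Dh^p(\Omega^+)$ by $H_v(f(w))=v(1/\bar w)$. As observed in \cite{SS}, the identity $\bar w^n=r^{2n}w^{-n}$ on $r\Sone$ gives, for polynomials $v$,
\begin{equation}\label{eq:faber}
 \If v=-JH_v|_{\Omega^-}.
\end{equation}

To recognize quasicircles we use the next lemma. The comparison of the two Hankel operators of a unimodular symbol is an idea of V. Peller and S. Khrushchev \cite{PK}.

\begin{lemma}\label{le:hankel}
Let $\phi$ be an orientation-preserving homeomorphism of $\Sone$ and $1<p<\infty$. If $[P_-(\overline{M\circ\phi})]_p$ is bounded as $M$ ranges over the M\"obius automorphisms of $\disk^+$, then $\phi$ is a quasisymmetry.
\end{lemma}

\begin{proof}
The function $b=\overline{M\circ\phi}$ is continuous and unimodular, with winding number $-1$. Its Toeplitz operator $\mathsf T$ on $H^2$ is therefore Fredholm of index $1$, and it is onto by Coburn's lemma \cite[Chapter 3]{Peller}. So the polar decomposition $\mathsf T=V|\mathsf T|$ satisfies $VV^*=I$. Since $|b|=1$,
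\[
 \mathsf H_{\bar b}^*\mathsf H_{\bar b}=I-\mathsf T\mathsf T^*=V(I-\mathsf T^*\mathsf T)V^*=V\mathsf H_b^*\mathsf H_bV^* .
\]
Hence $\|\mathsf H_{\bar b}\|_{S_p}\le\|\mathsf H_b\|_{S_p}$. By (B3), $[M\circ\phi]_p\le C$ for all $M$.

By M\"obius invariance we may pass to the real line, and take $\phi$ increasing with $\phi(\infty)=\infty$. The maps $M$ now take the upper half-plane to $\disk^+$. Given $x\in\mathbb R$ and $r>0$, let $\alpha<\beta<\gamma$ be the preimages of $x-r$, $x$, $x+r$ under $\phi$. The map $M(y)=(y-x-ir)/(y-x+ir)$ takes $[x-r,x]$ and $[x+r,\infty]$ to opposite quarters of the circle, which are at distance $\sqrt2$. Thus
\[
 C\ge\int_\alpha^\beta\int_\gamma^\infty\frac{dy'\,dy}{(y'-y)^2}=\log\frac{\gamma-\alpha}{\gamma-\beta}.
\]
The other two quarters bound $(\gamma-\alpha)/(\beta-\alpha)$. Hence $\gamma-\beta\asymp\beta-\alpha$. So $\phi^{-1}$ is a quasisymmetry, and so is $\phi$.
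\end{proof}

\begin{theorem}\label{th:faber}
Let $\Gamma$ be a Jordan curve and $1<p<\infty$. If $\If$ extends to a bounded isomorphism of $\D^p_*(\disk^-)$ onto $\D^p_*(\Omega^-)$, then $\Gamma$ is a quasicircle.
\end{theorem}

\begin{proof}
Let $\phi=g^{-1}\circ f$, and let $M$ be an automorphism of $\disk^+$. The function $U=1/(M\circ g^{-1})$ maps $\Omega^-$ conformally onto $\disk^+$ and is continuous up to $\Gamma$. On $\Sone$ we have $U\circ f=\overline{M\circ\phi}$. By conformal invariance, $\|U\|_{p,\Omega^-}$ is a finite number $c_p$ depending only on $p$. By Lemma \ref{le:hankel}, it suffices to prove
\begin{equation}\label{eq:test}
 [P_-(U\circ f)]_p\le Cc_p
\end{equation}
with $C$ independent of $M$.

Suppose first that $p\le2$. Write $U-U(\infty)=\If v$, with $\|v\|_{p,\disk^-}\le Cc_p$. Since $\Dh^p\subset\Dh^2$ continuously, \eqref{eq:pompeiu} shows that \eqref{eq:faber} extends by continuity to this $v$. The function $U$ has a boundary value at every point of $\Gamma$. So Lemma \ref{le:jump}, applied to $H_v$, gives
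\[
 v=u_+\circ f+U\circ f-U(\infty)\quad\text{almost everywhere on }\Sone,
\]
where $u_+\circ f\in H^2$. Hence $P_-(U\circ f)=v$, and \eqref{eq:test} follows.

Now suppose that $p>2$. By the hypothesis and \eqref{eq:leftinverse},
\begin{equation}\label{eq:apriori}
 [P_-(u\circ f)]_p\le C\|u\|_{p,\Omega^-}
\end{equation}
for polynomials $u$ in $1/(z-z_0)$. By Fatou's lemma, the left side is lower semicontinuous under uniform convergence on $\Gamma$. The right side is dominated by the Dirichlet semi-norm. So Runge's theorem extends \eqref{eq:apriori} to all $u$ holomorphic near the closure of $\Omega^-$.

For $r<1$, let $\Omega_r$ be the exterior of $f(r\Sone)$. Let $g_r:\disk^-\to\Omega_r$ be conformal and normalized like $g$, and let $U_r=1/(M\circ g_r^{-1})$. The hyperbolic density of $\Omega^-$ is at least that of $\Omega_r$, and $2-p<0$. Therefore
\[
 \|U_r\|_{p,\Omega^-}\le\|U_r\|_{p,\Omega_r}=c_p .
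\]
The parametrizations $f(r\,\cdot)$ of $\partial\Omega_r$ converge uniformly to $f$ as $r\to1$. By Rad\'o's theorem \cite[Theorem 2.11]{Pommerenke}, $g_r\to g$ uniformly on the closure of $\disk^-$ in the spherical metric. As $g$ is a homeomorphism there, $U_r\to U$ uniformly on $\Gamma$. Applying \eqref{eq:apriori} to $U_r$ and passing to the limit gives \eqref{eq:test}.
\end{proof}

\subsection{The main theorems}

All the ingredients of the main result are now in place.

\begin{theorem}\label{th:main}
Let $\Gamma\subset\C$ be a Jordan curve, $1<p<\infty$ and $q=p/(p-1)$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is a quasicircle and $\dim_A\Gamma<\min\{p,q\}$.
\item $\Gamma$ is a quasicircle, and each $h\in\HH^p(\Gamma)$ can be written in exactly one way as $h=u_++u_-$ outside a null set, with $u_+\in\D^p(\Omega^+)$ and $u_-\in\D^p_*(\Omega^-)$.
\item The limiting Cauchy integral $JH$ exists for every $H\in\Dh^p(\Omega^+)$, and
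\[
 K:\Dh^p(\Omega^+)\to\D^p(\Omega^+)\oplus\D^p_*(\Omega^-)
\]
is a bounded isomorphism.
\item The Faber operator extends to a bounded isomorphism of $\D^p_*(\disk^-)$ onto $\D^p_*(\Omega^-)$.
\end{enumerate}
In this case the decomposition in {\rm(2)} is $(u_+,u_-)=KH$, where $H$ is the harmonic extension of $h$ to $\Omega^+$. In particular it depends continuously on $h$.
\end{theorem}

\begin{proof}
For $p>2$, the equivalence of (1) and (2) follows from Lemma \ref{le:link} and Theorem \ref{th:sobolev}(3), since $t=q$. For $p<2$ it then follows from Theorem \ref{th:duality}. For $p=2$ both statements hold for every quasicircle.

Assume (1) and (2). On $\Omega^+$ we have $\lambda\asymp1/\delta$ by Koebe's theorem. H\"older's inequality gives
\[
 \iint_{\Omega^+}|\dbar H|\,dA\le C\|H\|_{p,\Omega^+}\Big(\iint_{\Omega^+}\delta^{q-2}\,dA\Big)^{1/q}.
\]
The last integral is finite; this is clear if $q\ge2$, and follows from Lemma \ref{le:aikawa} if $q<2$. By \eqref{eq:pompeiu}, $JH(z)$ exists and is a continuous functional of $H$ for each $z\notin\Gamma$.

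Let $r=\min\{p,2\}$, so that $\Sigma_r$ is bijective. If $h\in\HH^r(\Gamma)$, then $\Sigma_r^{-1}h$ solves the jump problem for both of the exponents $p$ and $2$. Hence $\Sigma_p^{-1}h=\Sigma_2^{-1}h=KH$ by Theorem \ref{th:duality}. Since $\HH^r(\Gamma)$ is dense in $\HH^p(\Gamma)$ and $\Sigma_p^{-1}$ is bounded, $KH=\Sigma_p^{-1}h$ for all $h\in\HH^p(\Gamma)$. This proves (3) and the final claim.

Assume (3). The space $\Dh^p(\Omega^+)$ is the topological direct sum of $\D^p(\Omega^+)$ and $\{H_v:v\in\D^p_*(\disk^-)\}$, and $KH=(H,0)$ on the first summand. So $v\mapsto-JH_v|_{\Omega^-}$ is a bounded isomorphism onto $\D^p_*(\Omega^-)$. By \eqref{eq:faber} it extends $\If$, which proves (4).

Assume (4). By Theorem \ref{th:faber}, $\Gamma$ is a quasicircle. By Theorem \ref{th:reflection}, $Lu=P_-(u\circ f)$ defines a bounded operator from $\D^p_*(\Omega^-)$ to $\D^p_*(\disk^-)$. It is a left inverse of $\If$ by \eqref{eq:leftinverse} and density, so it is bijective. Now $h-u_-$ is the boundary function of an element of $\D^p(\Omega^+)$ if and only if $Lu_-=P_-(h\circ f)$. This proves (2).
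\end{proof}

We can also answer the questions of existence and uniqueness in Problem \ref{pr:jump} separately.

\begin{theorem}\label{th:RH}
Let $\Gamma$ be a quasicircle, and consider the equation $u_++u_-=h$ with $h\in\HH^p(\Gamma)$, $u_+\in\D^p(\Omega^+)$ and $u_-\in\D^p_*(\Omega^-)$.
\begin{enumerate}
\item If $1<p\le2$, there is at most one solution. A solution exists for every $h$ if and only if $\dim_A\Gamma<p$.
\item If $p>2$, a solution exists for every $h$ if and only if $\Gamma$ is $q$-isoperimetric. This is the case if $q>\dim_A\Gamma$, and also if $q<\dim_L\Gamma$.
\item If $p>2$, solutions are unique if and only if $\Capa_{1-2/p,\,q}(\Gamma)=0$. Otherwise the homogeneous problem has infinitely many linearly independent solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p\le2$, the operator $\Sigma_p$ is a restriction of the injective operator $\Sigma_2$. So it is surjective if and only if it is bijective, and (1) follows from Theorem \ref{th:main}. The equivalences in (2) and (3), and the last claim in (3), follow from Lemma \ref{le:link} and Theorem \ref{th:sobolev}. The two sufficient conditions in (2) come from Lemma \ref{le:aikawa} and Theorem \ref{th:hardy}.
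\end{proof}

Recall that $\Gamma$ is $d$-regular if the $d$-dimensional Hausdorff measure of $\Gamma\cap B(x,r)$ is comparable to $r^d$ for $x\in\Gamma$ and $r\le1$.

\begin{corollary}
Let $\Gamma$ be a $d$-regular quasicircle with $1<d<2$, and let $d'=d/(d-1)$. The jump problem in $\HH^p(\Gamma)$ behaves as follows.
\[
\begin{array}{l|c|c}
 &\text{solvable for every }h&\text{solutions unique}\\ \hline
 1<p\le d&\text{no}&\text{yes}\\
 d<p<d'&\text{yes}&\text{yes}\\
 p=d'&\text{no}&\text{yes}\\
 p>d'&\text{yes}&\text{no}
\end{array}
\]
\end{corollary}

\begin{proof}
The lower, Hausdorff and Assouad dimensions all equal $d$, and the $d$-dimensional measure is finite. So for $p>2$ the capacity in Theorem \ref{th:RH}(3) vanishes exactly when $q\ge d$, that is, when $p\le d'$. Theorem \ref{th:RH} now gives every entry except solvability at $p=d'$. There solutions are unique, while $\Sigma_p$ is not bijective by Theorem \ref{th:main}. So it is not surjective.
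\end{proof}

\begin{remark}
By Theorem \ref{th:main}, the Faber operator is an isomorphism for all $1<p<\infty$ exactly when $\Gamma$ is a quasicircle of Assouad dimension one. Rectifiability is not enough for any $p\ne2$. To see this, choose $d$ with $\min\{p,q\}\le d<2$, and consider the von Koch arc with four pieces of ratio $4^{-1/d}$. On one side of the unit square, replace each interval $[4^{-n},2\cdot4^{-n}]$, $n\ge1$, by a scaled copy of the $n$th polygonal approximation of this arc. The result is one of S. Rohde's snowflake curves, and so is a quasicircle \cite{Rohde}. The $n$th inserted polygon has length at most $2^{-n}$, so the curve is rectifiable. Covering that polygon by disks of relative radius $4^{-n/d}$ requires at least $c4^n$ of them. Thus the Assouad dimension is at least $d$, and all the statements of Theorem \ref{th:main} fail.
\end{remark}

\end{document}
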